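\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hc}{\mathcal H^{\mathfrak c}}
\newcommand{\Hs}{\mathcal H^{\mathfrak s}}
\newcommand{\Pc}{P_{\mathfrak c}}
\newcommand{\Ps}{P_{\mathfrak s}}
\newcommand{\etc}{\eta_{\mathfrak c}}
\newcommand{\ets}{\eta_{\mathfrak s}}
\newcommand{\I}{\mathfrak I}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Stochastic invariant manifolds beyond the spectral gap]{Approximation of stochastic invariant manifolds beyond the spectral gap:\\ Realization of jets and anticipation of the noise}
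\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic invariant manifolds, Lyapunov--Perron integral, non-resonance conditions, Taylor approximation, stochastic Burgers equation}

\begin{document}

\begin{abstract}
For SPDEs driven by linear multiplicative noise, Chekroun, Liu and Wang showed that a Lyapunov--Perron integral is the leading term of a local stochastic invariant manifold when the spectrum has a large gap. They conjectured that this remains true whenever the integral exists. We settle this conjecture.

For the manifold obtained by cutting off the nonlinearity, the required spectral ratio can be halved and no more, and we determine the order of the remainder. Beyond this threshold the conjecture can fail for every manifold that depends only on the past of the noise. The stochastic Burgers equation with seven resolved modes is a counterexample.

The conjecture becomes true, with no condition on the size of the gap, once the manifold may depend on the future. Indeed, every tempered formal solution of the invariance equation, of any finite order, is the expansion at the origin of a $C^1$ local invariant manifold. The resolved modes may be stable, neutral or unstable, and resonances of higher order are allowed.
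\end{abstract}

\maketitle
\tableofcontents

\section{General Introduction}

To reduce a stochastic partial differential equation (SPDE) near a steady state, one needs an invariant manifold on which the unresolved modes are functions of the resolved ones, and a computable approximation of it. We study this problem for
\begin{equation}\label{SEE}
\mathrm du=(Lu+F(u))\dd t+\sigma u\circ\mathrm dW_t,\qquad F(u)=F_k(u)+O(\|u\|_\alpha^{k+1}),
\end{equation}
where $F_k$ is homogeneous of degree $k\ge2$. The first $m$ modes of $L$ are resolved. Let $\etc$ be the smallest real part of a resolved eigenvalue and $\ets<0$ the largest real part of an unresolved one.

Following the deterministic approximations of \cite{BW10}, Chekroun, Liu and Wang \cite[Sections 6.3 and 7]{CLW13}, \cite[Theorem 6.1]{CLW15} proved that the manifold function $\widehat h_\rho$, obtained by cutting off $F$ at a small radius $\rho$, satisfies
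\begin{equation}\label{AF}
\widehat h_\rho(\xi,\omega)=\I(\xi,\omega)+o(\|\xi\|_\alpha^k),\qquad
\I(\xi,\omega):=\int_{-\infty}^0e^{(k-1)\sigma W_s(\omega)}e^{-sL}\Ps F_k(e^{sL}\xi)\dd s,
\end{equation}
provided that $\ets<2k\etc$. The same hypothesis is used in \cite[Theorem 1]{CLM20} and \cite[Theorem 2.1]{CLMW23}. It is restrictive when stable modes are resolved. The integral $\I$ exists under a much weaker non-resonance condition, and it is conjectured in \cite[Section 7]{CLW13} that $\I$ gives the leading order whenever it exists. Our answer has three parts.

\begin{enumerate}
\item[(A)] For $k\le p\le k+1$, one has $\widehat h_\rho=\I+O(\|\xi\|_\alpha^p)$ if $\ets<p\etc$, and this condition cannot be weakened (Theorem \ref{thm:gap}). In particular the threshold for \eqref{AF} is $\ets<k\etc$.
\item[(B)] Whenever $\I$ exists, whatever the size of the gap, and for every $p<k+1$, there is a $C^1$ local invariant manifold with $h=\I+O(\|\xi\|_\alpha^p)$. The same holds for expansions of any order (Theorem \ref{thm:main}). This is our main result. For self-adjoint $L$ it yields a necessary and sufficient condition (Corollary \ref{cor:iff}).
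\item[(C)] The manifold in (B) must in general depend on the future of the noise, although $\I$ does not. This happens for the stochastic Burgers equation of \cite{CLW13} when enough modes are resolved, so the conjecture is false for $\widehat h_\rho$ (Theorem \ref{thm:burgers}).
\end{enumerate}

Within the gap, Taylor expansions go together with the smoothness of the manifold \cite{DLS04}. They have been obtained to higher order for center manifolds of rough differential equations in \cite{BR25}. Beyond the gap, the known constructions are of two kinds. When all resolved modes are stable, there are the non-resonant manifolds of \cite{Lla97,CFL03}, the nonautonomous version in \cite{Buz26}, and the resonant manifolds of \cite{KL26} for analytic systems in finite dimension. When stable and unstable modes are both resolved, \cite{HKLA23} uses Sternberg's theorem \cite{Ste58}, which has a random counterpart \cite{LL05}. That route needs finite dimension, hyperbolicity, high smoothness and non-resonance to high order. For PDEs, \cite[Section 2]{BH26} obtains $C^\ell$ slow manifolds under the condition $\ets<\ell\etc$. Theorem \ref{thm:main} needs none of these restrictions, and to our knowledge it is new even for $\sigma=0$.

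Several ideas come from elsewhere. Anticipating coefficients are familiar in stochastic normal forms \cite{AI98,Rob08}. Improving a manifold by modifying the equation away from the region of interest is the strategy of \cite{KZ21}. Treating monomials as new unknowns goes back to Carleman linearization, and is also used in \cite{KL26}.

Section \ref{s:prelim} fixes the framework. Sections \ref{s:gap}, \ref{s:main} and \ref{s:burgers} prove (A), (B) and (C). A standard lemma is proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Stochastic evolution equations} We use the framework of \cite{CLW13}, with the control parameter fixed and omitted.

\step{Assumptions on $L$ and $F$.} The space $(\cH,\|\cdot\|)$ is a real, separable, infinite-dimensional Hilbert space. The operator $-L$ is sectorial with compact resolvent, and $(\cH_\alpha,\|\cdot\|_\alpha)$ is an associated fractional power space, $0\le\alpha<1$; see \cite{Hen81}. The eigenvalues $\beta_n$ of $L$ are listed with multiplicity by decreasing real part. We fix $m$ such that
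\[
\ets:=\re\beta_{m+1}<\etc:=\re\beta_m,\qquad \ets<0 .
\]
The corresponding spectral splitting is $\cH=\Hc\oplus\Hs$, with projectors $\Pc,\Ps$, and $\Hs_\alpha=\Hs\cap\cH_\alpha$. For self-adjoint $L$, $(e_n)$ is an orthonormal eigenbasis.

The map $F:\cH_\alpha\to\cH$ is of class $C^{N+1}$ for some $N\ge k$ and has the form in \eqref{SEE}. We also write $F_k$ for the associated symmetric $k$-linear map. The case $N=k$ is the hypothesis of \cite{CLW13}.

\step{The noise.} Let $\sigma\ge0$. The space $\Omega$ consists of the continuous paths with $\omega(0)=0$ and $\omega(t)=o(|t|)$. It carries the Wiener measure $\mathbb P$, the process $W_t(\omega)=\omega(t)$ and the shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. A solution of \eqref{SEE} is $u=e^{\sigma W_t}v$, where $v$ is a mild solution of
\begin{equation}\label{REE}
v'=Lv+e^{-\sigma W_t}F(e^{\sigma W_t}v).
\end{equation}
A positive random variable $C$ is \emph{tempered} if $\log C(\theta_t\omega)$ is locally bounded in $t$ and is $o(|t|)$. Pathwise properties are required on a shift-invariant set of full measure. The symbols $O(\|\xi\|_\alpha^p)$ and $o(\|\xi\|_\alpha^p)$ refer to the limit $\xi\to0$ for almost every $\omega$.

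\subsection{Local invariant manifolds}

\begin{defi}\label{def:man}
A \emph{local invariant manifold} is given by a measurable map $h:\Hc\times\Omega\to\Hs_\alpha$ and a tempered radius $r$ with two properties.
\begin{enumerate}
\item[(i)] The map $h(\cdot,\omega)$ is $C^1$ for $\|\xi\|_\alpha<r(\omega)$, and vanishes at $0$ together with its derivative.
\item[(ii)] A solution starting at $\xi+h(\xi,\omega)$ satisfies $\Ps u(t)=h(\Pc u(t),\theta_t\omega)$ as long as $\|\Pc u(t)\|_\alpha<r(\theta_t\omega)$.
\end{enumerate}
It is \emph{non-anticipating} if $h$ is a measurable function of $\xi$ and $(W_s)_{s\le0}$.
\end{defi}

We use the following form of the Lyapunov--Perron method. Let $\mathbb L$ be an operator of the same type as $L$, with fractional power norm $|\cdot|$. Let $\gamma\notin\re\spec\mathbb L$, and let $\Pi^+,\Pi^-$ be the spectral projectors for real parts above and below $\gamma$. The Green kernel is
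\[
\mathcal K(t)=e^{t\mathbb L}\Pi^-\quad(t>0),\qquad \mathcal K(t)=-e^{t\mathbb L}\Pi^+\quad(t<0).
\]
Its norm from the base space to the fractional power space, multiplied by $e^{-\gamma t}$, is integrable on $\mathbb R$. Consider $U'=\mathbb LU+\mathcal G(t,U)$, where $\mathcal G$ is measurable in $t$, $\mathcal G(t,0)=0$, and $\mathcal G(t,\cdot)$ is $\e$-Lipschitz from the fractional power space to the base space.

\begin{lem}\label{lem:LP}
There is $C$, depending only on $\mathbb L$ and $\gamma$, such that the following holds for $\e\le1/C$.
\begin{enumerate}
\item[(a)] Given $t_0$ and $V=\Pi^-V$, exactly one solution on $[t_0,\infty)$ satisfies $\Pi^-U(t_0)=V$ and $\sup e^{-\gamma t}|U(t)|<\infty$. It obeys $|U(t)|\le Ce^{\gamma(t-t_0)}|V|$ and $\Pi^+U(t)=\Gamma(t,\Pi^-U(t))$, where $\Gamma(t,\cdot)$ is $C\e$-Lipschitz, independent of $(t_0,V)$, and $\Gamma(t,0)=0$.
\item[(b)] The same holds on $(-\infty,t_0]$, with $\Pi^+$ and $\Pi^-$ exchanged. The resulting graphs are forward invariant.
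\item[(c)] These graph functions are $C^1$ on any open set of data whose solutions stay in an open set where the maps $\mathcal G(t,\cdot)$ are $C^1$.
\item[(d)] Let $\Delta$ be the difference of two solutions on $[t_0,t_1]$. If $|\Pi^-\Delta(t_0)|\le c|\Pi^+\Delta(t_0)|$ with $0\le c\le1/C$, then $|\Pi^-\Delta|\le C(c+\e)|\Pi^+\Delta|$ on $[t_0,t_1]$.
\end{enumerate}
\end{lem}

Let $F_\rho(u)=\chi_0(\|u\|_\alpha/\rho)F(u)$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Apply (b) to \eqref{REE} with $F_\rho$ in place of $F$, with $\gamma\in(\ets,\etc)$ and $\rho$ small. At time $0$ this gives the function $\widehat h_\rho$ of \cite{CLW13}. It is a non-anticipating local invariant manifold with a deterministic radius.

\subsection{Homological equations and invariant jets}
Let $\mathcal P^j$ be the space of homogeneous polynomials of degree $j$ from $\Hc$ to $\Hs$, and set $\mathcal S(t)P=e^{tL}P(e^{-tL}\,\cdot)$. The exponents of this semigroup are the numbers $\beta_n-\beta_{i_1}-\dots-\beta_{i_j}$ with $i_1,\dots,i_j\le m<n$. Split
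\[
\mathcal P^j=\mathcal P^j_-\oplus\mathcal P^j_0\oplus\mathcal P^j_+
\]
according to the sign of their real parts. The last two summands are finite-dimensional. On the first, the norm of $\mathcal S(t)$ into $\Hs_\alpha$-valued polynomials is at most $Ct^{-\alpha}e^{-ct}$ for some $c>0$. To see this, separate from $\Hs$ the finitely many modes with $\re\beta_n\ge j\etc-1$.

For $\Phi=\Phi_k+\dots+\Phi_N$, with $\Phi_j\in\mathcal P^j$ taking values in $\Hs_\alpha$, let $Q_j[\Phi]$ be the Taylor term of degree $j$ of
\[
\xi\mapsto(\Ps-D\Phi(\xi)\Pc)F(\xi+\Phi(\xi)).
\]
It involves only the $\Phi_i$ with $i<j$, and $Q_k=\Ps F_k|_{\Hc}$. We write $\|\Phi\|$ for the sum of the $\|\cdot\|_\alpha$-norms of the coefficients.

\begin{defi}
A random polynomial $\Phi$ as above is an \emph{invariant jet of order $N$} if $1+\|\Phi\|$ is tempered, $t\mapsto\Phi(\theta_t\omega)$ is continuous, and, for $k\le j\le N$ and $t\ge0$,
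\begin{equation}\label{hom}
e^{(j-1)\sigma W_t}\Phi_j(\theta_t\omega)=\mathcal S(t)\Phi_j(\omega)+\int_0^te^{(j-1)\sigma W_s}\mathcal S(t-s)Q_j[\Phi(\theta_s\omega)]\dd s .
\end{equation}
\end{defi}

If $Q_j$ has no component in $\mathcal P^j_0$, and $Q_j^\pm$ are its other components, then
\begin{equation}\label{jet}
\Phi_j(\omega)=\int_{-\infty}^0e^{(j-1)\sigma W_s}\mathcal S(-s)Q_j^-(\theta_s\omega)\dd s-\int_0^\infty e^{(j-1)\sigma W_s}\mathcal S(-s)Q_j^+(\theta_s\omega)\dd s
\end{equation}
solves \eqref{hom}. It is tempered because the kernels decay exponentially. Jets can thus be computed recursively.

The integral $\I$ converges absolutely for all $\xi$, almost surely, if and only if
\begin{equation}\label{NR}\tag{NR}
Q_k\in\mathcal P^k_- .
\end{equation}
Indeed, under \eqref{NR} it is \eqref{jet} with $j=k$, so \emph{$\I$ is an invariant jet of order $k$}. If \eqref{NR} fails, then $\inf_{t\ge0}\|\mathcal S(t)Q_k\|>0$, while $\int_{-\infty}^0e^{(k-1)\sigma W_s}\dd s=\infty$ almost surely.

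For self-adjoint $L$, call an interaction $(i_1,\dots,i_k;n)$ \emph{active} if $\langle F_k(e_{i_1},\dots,e_{i_k}),e_n\rangle\neq0$, and call $\g=\beta_{i_1}+\dots+\beta_{i_k}-\beta_n$ its \emph{gap}. Then \eqref{NR} says that all active gaps are positive, which is the non-resonance condition of \cite{CLW13}.

\section{Non-Anticipating Manifolds: The Sharp Gap Condition}\label{s:gap}

\begin{thm}\label{thm:gap}
Let $k\le p\le k+1$.
\begin{enumerate}
\item[(i)] Assume $\ets<p\etc$. Choose $\eta<\min\{\etc,0\}$ and $\e>0$ with $p\eta-(p-1)\e>\ets$, and set $Z=\sup_{s\le0}(\sigma W_s+\e s)$. For every sufficiently small $\rho$ there is a deterministic $C$ such that
\[
\|\widehat h_\rho(\xi,\omega)-\I(\xi,\omega)\|_\alpha\le Ce^{(p-1)Z(\omega)}\|\xi\|_\alpha^p,\qquad\xi\in\Hc,\ \omega\in\Omega .
\]
\item[(ii)] Assume that $\ets\ge p\etc$, that $L$ is self-adjoint and that $\sigma>0$. There is a polynomial $F$ satisfying \eqref{NR} for which no non-anticipating local invariant manifold has $h=\I+O(\|\xi\|_\alpha^p)$.
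\end{enumerate}
\end{thm}

\begin{rem}
If $\ets<k\etc$, then (i) applies with some $p>k$ and gives \eqref{AF}. This qualitative consequence can also be drawn from the smoothness theory of \cite{DLS04}. The constant $C$ depends on $L$ only through its dichotomy estimates, so it is uniform over the families $L_\lambda$ of \cite{CLW13}. For $\sigma>0$ one has $\mathbb P(Z>z)=e^{-2\e z/\sigma^2}$.
\end{rem}

\begin{proof}
{\bf Step 1. Proof of (i).} Let $v$ be the backward solution given by Lemma \ref{lem:LP}(b) with exponent $\eta$, and put $G(s)=e^{-\sigma W_s}F_\rho(e^{\sigma W_s}v(s))$. Then, for $t\le0$,
\[
\|v(t)\|_\alpha\le Ce^{\eta t}\|\xi\|_\alpha,\qquad v(t)-e^{tL}\xi=\int_{-\infty}^0\mathcal K(t-s)G(s)\dd s .
\]
For $1\le q\le p$, the number $\gamma_q=q\eta-(q-1)\e$ lies in $(\ets,\etc)$. Take $q=p-k+1\in[1,2]$. On all of $\cH_\alpha$,
\[
\|F_\rho(u)\|\le C\|u\|_\alpha^q,\qquad\|F_\rho(u)-F_k(u)\|\le C\|u\|_\alpha^p .
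\]
Since $e^{\sigma W_s}\le e^{Z-\e s}$, the first bound gives $\|G(s)\|\le Ce^{(q-1)Z}e^{\gamma_qs}\|\xi\|_\alpha^q$. Hence $\|v(s)-e^{sL}\xi\|_\alpha$ obeys the same estimate. The second bound and the $k$-linearity of $F_k$ now give
\[
\big\|G(s)-e^{(k-1)\sigma W_s}F_k(e^{sL}\xi)\big\|\le Ce^{(p-1)Z}e^{\gamma_ps}\|\xi\|_\alpha^p .
\]
Apply $e^{-sL}\Ps$ and integrate over $s\le0$. As $\gamma_p>\ets$, this proves (i).

\step{Step 2. Proof of (ii).} Here $\beta_m<0$ and $\varrho:=\beta_{m+1}/\beta_m\in(1,p]$. Choose $n>m+1$ with $\beta_n<k\beta_m$, and let
\[
F(u)=\langle u,e_m\rangle^ke_n+\langle u,e_m\rangle^{k+1}e_{m+1}.
\]
Then \eqref{NR} holds and $\I$ has no $e_{m+1}$-component. Suppose that $h$ is non-anticipating and $h=\I+O(\|\xi\|_\alpha^p)$. The solution starting at $\e e_m+h(\e e_m,\omega)$ has resolved part $x(t)e_m$, with $x(t)=\e e^{\beta_mt+\sigma W_t}$. Its $e_{m+1}$-component $y$ satisfies
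\begin{equation}\label{ratio}
\frac{y(t)}{x(t)^\varrho}=\e^{-\varrho}e^{(1-\varrho)\sigma W_t}\big(y(0)+\e^{k+1}I_t\big),\qquad I_t=\int_0^te^{(k+1-\varrho)\beta_ms+k\sigma W_s}\dd s .
\end{equation}
Since $r$ is tempered, we can fix $\e$ so that, on an event of probability above $3/4$, the solution stays on the manifold for all $t\ge0$. On this event \eqref{ratio} is bounded in probability as $t\to\infty$, because $x(t)\to0$, $\varrho\le p$ and $\theta_t$ preserves $\mathbb P$.

If $\varrho=k+1$, then $I_\infty=\infty$. Otherwise $I_\infty$ is independent of $y(0)$ and has no atoms, being a multiple of the reciprocal of a Gamma variable \cite{Duf90}. In both cases $|y(0)+\e^{k+1}I_t|$ has almost surely a limit in $(0,\infty]$. Finally, $e^{(1-\varrho)\sigma W_t}\ge e^{t^{1/4}}$ with probability tending to $1/2$. This is a contradiction.
\end{proof}

\section{Approximation Without a Gap Condition}\label{s:main}

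\subsection{Realization of invariant jets}

\begin{thm}\label{thm:main}
Let $\Phi$ be an invariant jet of order $N$, and let $p<N+1$. There are a local invariant manifold $(h,r)$ and a tempered random variable $C$ such that
\[
\boxed{\ \|h(\xi,\omega)-\Phi(\xi,\omega)\|_\alpha\le C(\omega)\|\xi\|_\alpha^p,\qquad\|\xi\|_\alpha<r(\omega).\ }
\]
The same holds for $p=N+1$ if this value satisfies
\begin{equation}\label{adm}
\re\beta_i+(p-1)\re\beta_l\ne\re\beta_n,\qquad i,l\le m<n .
\end{equation}
In particular, whenever $\I$ exists, it is the leading term of a local invariant manifold.
\end{thm}

Condition \eqref{adm} excludes only finitely many $p\in(2,N+1]$. It therefore suffices to prove the theorem for those $p\in(2,N+1]$ that satisfy \eqref{adm}.

\begin{cor}\label{cor:iff}
Let $L$ be self-adjoint and $\sigma>0$. A local invariant manifold with $h=\Phi+o(\|\xi\|_\alpha^k)$, for some random homogeneous polynomial $\Phi$ of degree $k$, exists if and only if no active gap is zero. In that case $\Phi$ is almost surely given by \eqref{jet} with $j=k$. It is non-anticipating if and only if \eqref{NR} holds, and then $\Phi=\I$.
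\end{cor}

\begin{rem}\label{rem:sharp}\leavevmode
\begin{enumerate}
\item[1)] The endpoint $p=N+1$ can fail without \eqref{adm}. When $\varrho=p=k+1$, Step 2 of the proof of Theorem \ref{thm:gap} does not use non-anticipation.
\item[2)] The class $C^1$ cannot be replaced by $C^2$, even for polynomial $F$. Take $\sigma=0$ and a system containing the Sternberg-type equations $x_1'=x_1$, $x_2'=-3x_2$, $y'=-4y+x_1^2x_2^2$, with $x_1,x_2$ resolved. Suppose that $y=h(x_1,x_2)$ is invariant and $C^2$. Invariance and boundedness force $h=\partial_2h=0$ on $\{x_2=0\}$, so $h=O(x_2^2)$. Along orbits, $h/(x_1^2x_2^2)$ increases at unit rate. Following the orbit of $(s,r_0)$ until $x_1=r_0$ gives $h(s,r_0)=r_0^2s^2\log s+O(s^2)$ as $s\downarrow0$, which is not $C^2$.
\item[3)] The manifold of Theorem \ref{thm:main} is not unique and lives on a random ball. We make no claim about its dependence on a control parameter.
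\end{enumerate}
\end{rem}

\subsection{Reduction to a deterministic problem}
Let $b_1>\dots>b_d=\etc$ be the distinct real parts of $\beta_1,\dots,\beta_m$. Let $X=X_1\oplus\dots\oplus X_d$ be a Euclidean space, and let $A$ act on $X_i$ as $b_i$ plus a skew-symmetric map. Put $B=L|_{\Hs}$ and $Y=\Hs_\alpha$. The norms of $X$ and $Y$ are both written $|\cdot|$, and values of $g$ below are measured in $\Hs$.

\begin{prop}\label{prop:det}
Let $p>2$ satisfy \eqref{adm}. There are $\e,C>0$, depending only on $A,B,p$, with the following property. Let $(f,g):\mathbb R\times X\times Y\to X\times\Hs$ be measurable in $t$ and $C^1$ in $(x,w)$. Assume that it vanishes at $(x,w)=0$ and for $|x|^2+|w|^2\ge1$, and that
\begin{equation}\label{fg}
|Df|+|Dg|\le\e,\qquad|D_xg|\le\e(|x|^{p-1}+|w|).
\end{equation}
Then there is $\kappa(t,x)$, vanishing for $|x|\le1$, such that the system
\begin{equation}\label{ctrl}
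x'=Ax+f(t,x,w),\qquad w'=Bw+g(t,x,w)+\kappa(t,x)
\end{equation}
has a forward invariant family of $C^1$ graphs $w=\psi(t,x)$ with $|\psi(t,x)|\le C|x|^p$ for $|x|\le1$. The assignment $(f,g)\mapsto\psi$ commutes with time translations and preserves measurable dependence on a parameter.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
{\bf Step 1. Subtraction of the jet.} Put $\widetilde\Phi(t,\xi)=e^{-\sigma W_t}\Phi(e^{\sigma W_t}\xi,\theta_t\omega)$, and define $\widetilde Q$ in the same way from $\sum_{j=k}^NQ_j$. By \eqref{hom}, each coefficient of the polynomial $\widetilde\Phi(t,e^{tL}\,\cdot)$ is a mild solution of $y'=Ly$ forced by the corresponding coefficient of $\widetilde Q(t,e^{tL}\,\cdot)$. The product rule holds for a mild solution multiplied by an absolutely continuous scalar. Hence, for every absolutely continuous path $\xi(t)$ in $\Hc$, the function $y=\widetilde\Phi(t,\xi(t))$ is a mild solution of
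\begin{equation}\label{chain}
y'=Ly+\widetilde Q(t,\xi)+D\widetilde\Phi(t,\xi)(\xi'-L\xi).
\end{equation}

\step{Step 2. A slowly varying scale.} The next device is a variant of the Lyapunov norms of \cite{Arn98}. For small $\e_1>0$ let
\[
\phi(t)=\sup_{s\in\mathbb R}\Big[\sigma W_s+\log\big(1+\|\Phi(\theta_s\omega)\|\big)-\e_1|t-s|\Big],\qquad\ell(\omega)=\e_1e^{-\phi(0)}.
\]
The function $\phi$ is $\e_1$-Lipschitz and $o(|t|)$, and $\ell(\theta_t\omega)=\e_1e^{\sigma W_t-\phi(t)}$. Thus $\ell$ is tempered, and $\ell\,(1+\|\Phi\|)\le\e_1$. Set $a(\omega)=\limsup_n n(\phi(1/n)-\phi(0))$. Then $|a|\le\e_1$, and $\phi'(t)=a(\theta_t\omega)$ for almost every $t$.

Write $F^\ell=\ell^{-1}F(\ell\,\cdot)$ and $\Phi^\ell=\ell^{-1}\Phi(\ell\,\cdot)$, with all random quantities evaluated at $\theta_t\omega$. By \eqref{chain}, the substitution $u=\ell\,(x+\Phi^\ell(x)+w)$ turns \eqref{SEE} into the equivalent system
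\begin{equation}\label{xw}
x'=Lx+ax+\Pc F^\ell(x+\Phi^\ell(x)+w),\qquad w'=Bw+aw+\mathcal R(t,x,w).
\end{equation}
Here $\mathcal R$ is $(\Ps-D\Phi^\ell(x)\Pc)F^\ell(x+\Phi^\ell(x)+w)$ minus the Taylor polynomial of degree $N$ of its restriction to $w=0$. On a fixed ball, $F^\ell$, $\Phi^\ell$ and hence $\mathcal R$ have $C^{N+1}$ norms $O(\e_1)$, uniformly in $t$ and $\omega$. Taylor's formula gives
\[
|D_x\mathcal R|\le C\e_1(|x|^N+|w|),\qquad|\mathcal R|\le C\e_1(|x|^{N+1}+|w|).
\]

\step{Step 3. Conclusion.} A rescaled real Jordan basis identifies $\Hc$ with $X$ so that $L=A+A_1$ there. The map $A$ is fixed and $|A_1|$ is as small as we wish. Multiply all terms on the right of \eqref{xw}, other than $Ax$ and $Bw$, by $\chi_0(2|x|^2+2|w|^2)$. Choosing first the basis and then $\e_1$, we obtain stationary $f,g$ that satisfy \eqref{fg}. Proposition \ref{prop:det} gives $\psi$ with $\psi(t,\cdot\,;\omega)=\psi(0,\cdot\,;\theta_t\omega)$. On the part of the graph where $\|x\|_\alpha$ is below a small deterministic $r_0$, the systems \eqref{ctrl} and \eqref{xw} coincide. Therefore
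\[
h(\xi,\omega)=\Phi(\xi,\omega)+\ell(\omega)\,\psi\big(0,\xi/\ell(\omega);\omega\big),\qquad r=r_0\ell,
\]
is a local invariant manifold, and $\|h-\Phi\|_\alpha\le C\ell^{1-p}\|\xi\|_\alpha^p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

\step{Skeleton of the proof.} The desired bound $|w|\le C|x|^p$ becomes a cone condition once $x$ is replaced by a vector $\Xi(x)$ of size $|x|^p$. We choose $\Xi$ so that $(\Xi(x),w)$ solves a small Lipschitz perturbation of a linear equation (Step 1). The rates of $\Xi$ and $w$ interlace, so the cone is not invariant. However, a slow component of $w$ never dominates if, at one instant, it agrees with that of a solution which decays faster (Steps 2 and 5). We impose this agreement when an orbit enters a large cylinder (Step 3), through a forcing $\kappa$ supported just outside it (Step 4). The faster solutions are defined by their behavior as $t\to+\infty$, and this is where the future enters. Orbits that never cross the cylinder are treated in Step 6.

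Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $A,B,p$. We choose, in this order, $c$ small, $R>1$ large, $\delta\in(0,1)$ small and $\e$ small. A constant $C_R$ may also depend on $c$ and $R$, and $C_\delta$ on $\delta$.

\step{Step 1. The lifted system.} For $x=(x_1,\dots,x_d)\ne0$ put
\[
\nu_l(x)=(|x_l|^2+\delta^2|x|^2)^{1/2},\qquad\Xi(x)=\big(\nu_l(x)^{p-1}x\big)_{l=1}^d\in X^d,\qquad\mathbb A=\bigoplus_{l=1}^d\big(A+(p-1)b_l\big).
\]
Then $|\Xi(x)|\asymp|x|^p$, $|D\Xi|\le C|x|^{p-1}$ and $|D^2\Xi|\le C_\delta|x|^{p-2}$. The defect $E(x)=D\Xi(x)Ax-\mathbb A\Xi(x)$ has components
\[
E_l(x)=(p-1)\delta^2\nu_l(x)^{p-3}\langle(A-b_l)x,x\rangle\,x .
\]
Since $\delta|x|\le\nu_l\le2|x|$ and $|D\nu_l|\le2$, we get $|E|+|x||DE|\le C\delta^\theta|x|^p$, with $\theta=\min\{p-2,2\}>0$.

For $\zeta\in X^d$ let $\bar\zeta=\sum_l\zeta_l$, and let $\bar\nu=\sum_l\nu_l^{p-1}$. When $\bar\zeta\neq0$, define $\mathsf x(\zeta)=\bar\nu(\bar\zeta)^{-1/p}\bar\zeta$. By homogeneity,
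\[
\mathsf x(\Xi(x))=x,\qquad|\mathsf x|^p\asymp|\bar\zeta|,\qquad|D\mathsf x|\le C|\mathsf x|^{1-p}.
\]
On $\mathbb U=X^d\times Y$, with $U=(\zeta,w)$ and $|U|^2=|\zeta|^2+|w|^2$, let $\chi(U)=\chi_0(|U|/(2|\bar\zeta|))$, and $\chi=0$ if $\bar\zeta=0$. Consider
\begin{equation}\label{lift}
U'=\mathbb LU+\mathcal G(t,U),\qquad\mathbb L=\mathbb A\oplus B,
\end{equation}
where
\[
\mathcal G(t,U)=\chi(U)\big(E(\mathsf x)+D\Xi(\mathsf x)f(t,\mathsf x,w),\ g(t,\mathsf x,w)\big).
\]
Where $\chi\neq0$ we have $|w|\le|U|\asymp|\zeta|\asymp|\mathsf x|^p$ and $|D\chi|\le C/|U|$. Moreover $f=g=0$ unless $|\mathsf x|\le1$. So \eqref{fg} gives there
\[
|f|\le C\e|\mathsf x|,\qquad|g|\le C\e|\mathsf x|^p,\qquad|D_xg|\le C\e|\mathsf x|^{p-1}.
\]
By the chain rule, $\mathcal G(t,\cdot)$ is $C^1$ on $\mathbb U\setminus\{0\}$ and globally Lipschitz with constant
\[
\e':=C\delta^\theta+C_\delta\e ,
\]
which we may assume to be at least $\e$. Also $|\mathcal G|\le C|\zeta|$. There is a constant $C_1$, depending only on $A,B,p$, such that $\mathcal G=\chi\,(E(\mathsf x),0)$ for $|U|>C_1$.

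If $x\ne0$ and $|w|\le|\Xi(x)|$, then $\chi(\Xi(x),w)=1$. Hence, \emph{as long as these two conditions hold and $\kappa=0$, a solution of \eqref{ctrl} lifts to the solution $(\Xi(x),w)$ of \eqref{lift}.}

\step{Step 2. Faster solutions.} The real parts of $\spec\mathbb A$ are the numbers $b_i+(p-1)b_l$, and the smallest is $pb_d$. By \eqref{adm}, none of them belongs to $\re\spec B$. Let $\mu_1>\dots>\mu_J$ be the elements of $\re\spec B$ above $pb_d$, where possibly $J=0$. They are negative. Write $Y=Y_1\oplus\dots\oplus Y_J\oplus Y_\infty$ accordingly. The space $\mathbb U_0=X^d\times(Y_1\oplus\dots\oplus Y_J)$ is finite-dimensional and $\mathbb L$-invariant.

Let $\Pi_j^>,\Pi_j^=,\Pi_j^<$ be the spectral projectors of $\mathbb L$ for real parts above, equal to and below $\mu_j$. The range of $\Pi_j^=$ is $Y_j$. Apply Lemma \ref{lem:LP}(a) to \eqref{lift} with $\gamma$ just below $\mu_j$. This gives $C\e'$-Lipschitz maps $\Gamma_j(t,\cdot)$ from $\Pi_j^<\mathbb U$ to $(\Pi_j^>+\Pi_j^=)\mathbb U\subset\mathbb U_0$.

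We claim that, on the set of $V\in\Pi_j^<\mathbb U_0$ whose $\zeta$-component has norm above $C_1$,
\begin{equation}\label{reg}
\Gamma_j\text{ is $C^1$ in }(t,V),\qquad|D_V\Gamma_j|\le C\e',\qquad|\partial_t\Gamma_j|\le C\e'|V| .
\end{equation}
Every solution satisfies $|\zeta'|\le C|\zeta|$, so the one through $V+\Gamma_j(t_0,V)$ never meets $U=0$. Lemma \ref{lem:LP}(c) gives the regularity in $V$.

The point $V+\Gamma_j(t_0,V)$ lies in $\mathbb U_0$ and has norm above $C_1$. Near it, the field of \eqref{lift} is a smooth autonomous field $\mathcal F$ tangent to $\mathbb U_0$. Let $\varphi_s$ be its local flow on $\mathbb U_0$. For small $|s|$, the point $\varphi_s(V+\Gamma_j(t_0,V))$ lies on the graph of $\Gamma_j(t_0+s,\cdot)$, by uniqueness in Lemma \ref{lem:LP}(a). The map
\[
(s,V)\mapsto\big(s,\Pi_j^<\varphi_s(V+\Gamma_j(t_0,V))\big)
\]
is a local $C^1$ diffeomorphism, so $\Gamma_j$ is jointly $C^1$. Differentiation at $s=0$ gives
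\[
\partial_t\Gamma_j=(\Pi_j^>+\Pi_j^=)\mathcal F-D_V\Gamma_j\,\Pi_j^<\mathcal F=O(\e'|V|),
\]
because $\mathbb L$ is bounded on $\mathbb U_0$ and commutes with the projectors. This proves \eqref{reg}.

\step{Step 3. Data on a cylinder.} Write $x=y+z$, where $z$ collects the blocks with $b_i<0$, and let $\Sigma=\{x:|z|=R\}$. If there are no such blocks, then $J=0$ and $\Sigma$ is empty; in that case take $\kappa=0$ in Step 4 and skip Step 5. We regard $X^d$ and $Y$ as subspaces of $\mathbb U$. For $x\in\Sigma$ put
\[
\vartheta_j(x)=1-\chi_0\Big(\frac{2|\Pi_j^<\Xi(x)|}{c\,|\Xi(x)|}\Big).
\]
This function equals $1$ if $|\Pi_j^<\Xi|\ge c|\Xi|$, and vanishes if $|\Pi_j^<\Xi|\le c|\Xi|/2$.

A block $\nu_l^{p-1}x_i$ of $\Pi_j^<\Xi$ has a negative rate, so $b_i<0$ or $b_l<0$. It follows that
\[
|\Pi_j^<\Xi(x)|\le C\big(|z|/|x|+\delta\big)|\Xi(x)| .
\]
For $\delta$ small compared with $c$, the function $\vartheta_j$ is thus supported in $\{|x|\le CR/c\}$, and its $C^1$ norm is at most $C_R$. We take $R$ so large that $c|\Xi|/2>C_1$ on $\Sigma$.

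Define, for $j=J,J-1,\dots,1$,
\begin{equation}\label{data}
\Psi_j(t,x)=\vartheta_j(x)\,\Pi_j^=\Gamma_j\Big(t,\ \Pi_j^<\Xi(x)+\sum_{i>j}\Psi_i(t,x)\Big)\in Y_j,\qquad\Psi=\sum_{j=1}^J\Psi_j .
\end{equation}
On the support of $\vartheta_j$, the argument of $\Gamma_j$ lies in the set where \eqref{reg} holds. Hence $\Psi$ is $C^1$ on $\mathbb R\times\Sigma$, vanishes for $|x|>CR/c$, and satisfies
\begin{equation}\label{Psi}
|\Psi(t,x)|\le C\e'|\Xi(x)|,\qquad\|\Psi\|_{C^1}\le C_R\e' .
\end{equation}

\step{Step 4. The forcing and the graph.} For $z\ne0$ there is a unique $\tau(x)$ with $e^{\tau(x)A}x\in\Sigma$. It is smooth in $x$, and positive exactly when $|z|>R$. Fix $\varrho\in C_c^\infty(0,1)$ with integral $1$, and set
\[
\kappa(t,x)=\varrho(\tau(x))\,e^{-\tau(x)B}\,\Psi\big(t+\tau(x),e^{\tau(x)A}x\big),
\]
with $\kappa=0$ if $z=0$. This makes sense because $\Psi$ takes values in $Y_1\oplus\dots\oplus Y_J$. The map $\kappa(t,\cdot)$ vanishes for $|z|\le R$, and its $C^1$ norm is at most $C_R\e'$.

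For $\delta$ and $\e$ small, Lemma \ref{lem:LP}(b) and (c) apply to \eqref{ctrl} with $\gamma\in(\ets,\etc)$. They give the invariant $C^1$ graphs $\psi(t,\cdot)$. Both $\Gamma_j$ and $\psi$ are limits of Picard iterations that commute with time translations. This proves the last assertion of the proposition.

Fix a point of the graph at time $t_1$, with $|x(t_1)|\le1$. Its backward orbit satisfies
\begin{equation}\label{wint}
w(t)=\int_{-\infty}^te^{(t-s)B}(g+\kappa)\dd s .
\end{equation}
Where $|z|\ge1$ we have $f=g=0$, and $|z|$ is strictly decreasing. So either $|z|<R$ on $(-\infty,t_1]$, or the orbit crosses $\Sigma$ exactly once, at a time $t_0<t_1$ and a point $x_0$.

\step{Step 5. Orbits that cross $\Sigma$.} For $s\le t_0$ we have $x(s)=e^{(s-t_0)A}x_0$, $\tau(x(s))=t_0-s$ and $g=0$. Thus \eqref{wint} gives
\[
w(t_0)=\Psi(t_0,x_0).
\]
After $t_0$, $\kappa$ vanishes along the orbit. By \eqref{Psi}, $|w(t_0)|<|\Xi(x_0)|$. Let $[t_0,T]\subset[t_0,t_1]$ be the maximal interval on which $|w|\le|\Xi(x)|$. On it $|x'|\le C|x|$, so $x\neq0$, and $U=(\Xi(x),w)$ solves \eqref{lift}. We claim that on this interval
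\begin{equation}\label{claim}
|\Pi_j^=U|\le C(c+\e')|U|,\qquad1\le j\le J .
\end{equation}

Suppose first that $\vartheta_j(x_0)<1$. By \eqref{Psi}, $|(\Pi_j^=+\Pi_j^<)U|\le C(c+\e')|\Pi_j^>U|$ at $t_0$. Apply Lemma \ref{lem:LP}(d) to $U$ and the zero solution, with $\gamma$ just above $\mu_j$. This gives \eqref{claim}.

Suppose next that $\vartheta_j(x_0)=1$. Let $\widehat U$ be the solution on the graph of $\Gamma_j$ with $\Pi_j^<\widehat U(t_0)=\Pi_j^<U(t_0)$. By \eqref{data}, also $\Pi_j^=\widehat U(t_0)=\Pi_j^=U(t_0)$. So $\Delta=U-\widehat U$ starts in the range of $\Pi_j^>$. Parts (d) and (a) of Lemma \ref{lem:LP} give, on $[t_0,T]$,
\[
|(\Pi_j^=+\Pi_j^<)\Delta|\le C\e'|\Pi_j^>\Delta|,\qquad|(\Pi_j^>+\Pi_j^=)\widehat U|\le C\e'|\Pi_j^<\widehat U| .
\]
With $M=|\Pi_j^>\Delta|+|\Pi_j^<\widehat U|$, it follows that
\[
\Pi_j^>U=\Pi_j^>\Delta+O(\e'M),\qquad\Pi_j^<U=\Pi_j^<\widehat U+O(\e'M),\qquad\Pi_j^=U=O(\e'M).
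\]
The first two relations give $M\le C|U|$, and the third then gives \eqref{claim}.

The $Y_\infty$-component of $U$ vanishes at $t_0$. By Lemma \ref{lem:LP}(d) with $\gamma$ just below $pb_d$, it remains below $C\e'|U|$. Adding all components, we obtain $|w|\le C(c+\e')|U|$, and hence $|w|\le|\Xi(x)|/2$, on $[t_0,T]$. Therefore $T=t_1$, and $|w(t_1)|\le C|x(t_1)|^p$.

\step{Step 6. Orbits that do not cross $\Sigma$.} Along such an orbit $\kappa=0$, and $z$ and $w$ are bounded on $(-\infty,t_1]$. Since $f$ is bounded, $y$ grows at most linearly. Choose $\gamma<0$ larger than all negative $b_i$ and such that $p\gamma>\ets$. Lemma \ref{lem:LP}(b), applied without $\kappa$ and with this $\gamma$, gives
\[
|x(s)|\le Ce^{\gamma(s-t_1)}|x(t_1)|,\qquad s\le t_1 .
\]
The number $M=\sup_{s\le t_1}e^{-p\gamma(s-t_1)}|w(s)|$ is finite. By \eqref{fg}, $|g|\le\e(|x|^p+|w|)$. So \eqref{wint} yields $M\le C\e(|x(t_1)|^p+M)$, and $|w(t_1)|\le C|x(t_1)|^p$ again. The proposition is proved. \qed

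\subsection{Proof of Corollary \ref{cor:iff}}
If no active gap is zero, then \eqref{jet} is an invariant jet of order $k$, and Theorem \ref{thm:main} applies.

Conversely, let $h=\Phi+o(\|\xi\|_\alpha^k)$, and fix $t>0$. For small $\e$, the solution starting at $\e\xi+h(\e\xi,\omega)$ stays on the manifold up to time $t$, and $v(s)=\e e^{sL}\xi+O(\e^k)$ on $[0,t]$. Comparing the terms of order $\e^k$ in $\Ps u(t)=h(\Pc u(t),\theta_t\omega)$ gives \eqref{hom} with $j=k$, almost surely. Let $M$ and $q$ be the coefficients, in $\Phi$ and $Q_k$, of a monomial $\xi_{i_1}\cdots\xi_{i_k}e_n$ with gap $\g$. Then
\[
e^{\g t+(k-1)\sigma W_t}M(\theta_t\omega)=M(\omega)+q\int_0^te^{\g s+(k-1)\sigma W_s}\dd s,
\]
and by shifting this also holds for $t<0$. The law of $M(\theta_t\,\cdot)$ does not depend on $t$. If $\g\ne0$, the left side tends to $0$ in probability as $\g t\to-\infty$, which gives \eqref{jet}.

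If $\g=0$, restrict to the events $\{W_t\le-t^{1/4}\}$, whose probabilities tend to $1/2$ as $t\to\infty$. On them the left side tends to $0$ in probability. For $q\neq0$ the right side diverges almost surely, which is impossible. For $q=0$ we get $\mathbb P(M=0)\ge1/2$. This event is invariant, so $M=0$ by ergodicity.

Finally, if $\g<0$ and $q\ne0$, then $M$ is non-constant and independent of the past. \qed

\section{Application to the Stochastic Burgers Equation}\label{s:burgers}

After scaling, the test problem of \cite[Section 10]{CLW13} reads
\begin{equation}\label{burgers}
\mathrm du=(u_{xx}+\lambda u-uu_x)\dd t+\sigma u\circ\mathrm dW_t,\qquad u(0)=u(\pi)=0 .
\end{equation}
We take $\cH=L^2(0,\pi)$, $\cH_\alpha=H^1_0(0,\pi)$, $k=2$ and $\beta_n=\lambda-n^2$. In this section $e_n=\sin nx$, and $u_n$ or $[u]_n$ denotes the coefficient of $e_n$. Then
\begin{equation}\label{Fn}
[F(u)]_n=\frac n2\sum_{j\ge1}u_ju_{j+n}-\frac n4\sum_{i+j=n}u_iu_j .
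\end{equation}
The active interactions are $(i,j;i+j)$, with gap $\lambda+2ij$. For $0\le\lambda<(m+1)^2$, therefore, \eqref{NR} holds, and Theorem \ref{thm:main} gives a manifold with leading term $\I$.

Theorem \ref{thm:gap} shows that $\widehat h_\rho$ is such a manifold if $\lambda>m^2-2m-1$. The regimes A and B simulated in \cite{CLW13} have $m=2$ and $\lambda=1.7$. They violate $\ets<4\etc$ but satisfy $\ets<3\etc$, so there $\widehat h_\rho=\I+O(\|\xi\|_\alpha^3)$. With more resolved modes the situation changes.

\begin{thm}\label{thm:burgers}
Let $\sigma>0$ and $0\le\lambda<m^2-6m+1$; for instance, $m=7$ and $0\le\lambda<8$. No non-anticipating local invariant manifold of \eqref{burgers} satisfies $h=\I+o(\|\xi\|_\alpha^2)$. In particular \eqref{AF} fails for $\widehat h_\rho$, although $\I$ exists.
\end{thm}

We do not decide whether a non-anticipating manifold with leading term $\I$ exists in the intermediate range $m^2-6m+1\le\lambda\le m^2-2m-1$.

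\begin{proof}
The hypothesis implies $m\ge6$ and $2\beta_{m-1}<\beta_{m+1}<0$. Suppose that such an $h$ exists. We show that it would predict a functional of the future noise. Put $q(t)=e^{\sigma W_t}$, so that \eqref{REE} reads $v'=Lv+qF(v)$.

\step{Step 1. Decaying orbits on the manifold.} Choose $\gamma\in(\beta_{m-1},\beta_{m-2})$ with $2\gamma<\beta_{m+1}$, and let $\mathcal K$ be the Green kernel of $L$ for $\gamma$. Let $\mathcal E$ be the space of continuous $v:[0,\infty)\to\cH_\alpha$ for which $\sup e^{-\gamma t}\|v(t)\|_\alpha$ is finite, with this norm. With $\xi^0=e_{m-1}+e_m$, consider
\[
v(t)=e^{tL}\big(\e\xi^0+h(\Pc v(0),\omega)\big)+\int_0^\infty\mathcal K(t-s)q(s)F(v(s))\dd s .
\]
The integral is a bounded quadratic map on $\mathcal E$, and $h$ is $C^1$ with $Dh(0)=0$. For small $\e$ the contraction principle gives a solution of norm $O(\e)$. It starts on the manifold, and remains on it for all $t\ge0$ because $r$ is tempered. In $\mathcal E$,
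\[
v=\e v^{(1)}+\e^2v^{(2)}+o(\e^2),
\]
where
\[
v^{(1)}=e^{tL}\xi^0,\qquad v^{(2)}=e^{tL}\I(\xi^0)+\int_0^\infty\mathcal K(t-s)qF(v^{(1)})\dd s .
\]
By \eqref{Fn}, $v^{(2)}$ involves only the modes $1$, $2m-2$, $2m-1$ and $2m$. Put
\[
\g_0=\beta_{m+1}-2\beta_m-\beta_{m-1},\qquad\g_1=2\beta_m-\beta_{2m},\qquad\g_2=\beta_1-\beta_m-\beta_{m-1}.
\]
Then $\g_0>0$ and $\g_1=2m^2+\lambda>\g_2=2m^2-2m-\lambda>0$. Moreover
\begin{align*}
v^{(2)}_{2m}(t)&=-\frac m2e^{2\beta_mt}\int_{-\infty}^te^{-\g_1(t-s)}q(s)\dd s,\\
v^{(2)}_1(t)&=-\frac12e^{(\beta_m+\beta_{m-1})t}\int_t^\infty e^{-\g_2(s-t)}q(s)\dd s .
\end{align*}
Since $F(v)=\e^2F(v^{(1)})+O(\e^3)$, we also have
\begin{equation}\label{xi}
\Pc v(0)=\e\xi^0+\e^2\mathcal Xe_1+O(\e^3),\qquad\mathcal X:=-\frac12\int_0^\infty e^{-\g_2s}q(s)\dd s .
\end{equation}

\step{Step 2. A coefficient determined by the future.} By Poincar\'e recurrence, there are almost surely $M>0$ and times $t_n\to\infty$ such that $\|h(\xi,\theta_{t_n}\omega)\|_\alpha\le M\|\xi\|_\alpha^2$ for $\|\xi\|_\alpha\le1/M$. Hence $v_{m+1}(t_n)=O(q(t_n)e^{2\gamma t_n})$, and $e^{-\beta_{m+1}t_n}v_{m+1}(t_n)\to0$. It follows that
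\[
v_{m+1}(0)=-\int_0^\infty e^{-\beta_{m+1}t}q(t)\,[F(v(t))]_{m+1}\dd t .
\]
The right side is a bounded quadratic form on $\mathcal E$. By \eqref{Fn}, $[F(v^{(1)})]_{m+1}=0$ and
\[
[DF(v^{(1)})v^{(2)}]_{m+1}=\frac{m+1}2\big(v^{(1)}_{m-1}v^{(2)}_{2m}-v^{(1)}_mv^{(2)}_1\big).
\]
So $v_{m+1}(0)=\frac{m+1}4\e^3\mathcal C+o(\e^3)$, where
\[
\mathcal C=\int_0^\infty e^{-\g_0t}q(t)\Big[m\int_{-\infty}^te^{-\g_1(t-s)}q(s)\dd s-\int_t^\infty e^{-\g_2(s-t)}q(s)\dd s\Big]\dd t .
\]
Using \eqref{xi} and $Dh(\xi)\to0$ as $\xi\to0$, we obtain
\[
\e^{-3}\big[h(\e\xi^0+\e^2\mathcal Xe_1,\omega)\big]_{m+1}\longrightarrow\frac{m+1}4\,\mathcal C .
\]
Since $h$ is non-anticipating, there is a measurable function $\Theta$ such that, almost surely,
\begin{equation}\label{Theta}
\mathcal C=\Theta\big(\mathcal X,(W_s)_{s\le0}\big).
\end{equation}

\step{Step 3. The contradiction.} We use a finite-dimensional form of the Bouleau--Hirsch argument \cite{BH91}. The derivatives of $\mathcal X$ and $\mathcal C$ with respect to $\omega$, in a direction $\varphi\in C_c^\infty(0,1)$, are
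\[
-\frac\sigma2\int_0^1e^{-\g_2t}q\varphi\dd t\qquad\text{and}\qquad\sigma\int_0^1\mathcal Dq\varphi\dd t .
\]
Up to a smooth function of $t$, $\mathcal D(t)=\int_0^\infty H(t,s)q(s)\dd s$, with
\[
H(t,s)=me^{-\g_0\max\{t,s\}-\g_1|t-s|}-e^{-\g_0\min\{t,s\}-\g_2|t-s|}.
\]
This kernel is continuous, and $\partial_tH$ jumps across the diagonal. Computing the jump gives
\[
\mathcal D''(t)=-\big[(m+1)\g_0+2(m\g_1-\g_2)\big]e^{-\g_0t}q(t)+(\text{a $C^1$ function}).
\]
The bracket is positive, and $q$ is almost surely not $C^1$ on $(0,1)$. So $\mathcal D$ is not a multiple of $e^{-\g_2t}$ there.

Consequently, for almost every $\omega$, there are $\varphi_1,\varphi_2$ in a fixed countable dense subset of $C_c^\infty(0,1)$ such that the smooth map
\[
(s_1,s_2)\mapsto(\mathcal X,\mathcal C)(\omega+s_1\varphi_1+s_2\varphi_2)
\]
is a local diffeomorphism at $0$. These shifts leave the past unchanged. By the Cameron--Martin and Fubini theorems, for almost every $\omega$ and every such pair, \eqref{Theta} holds at the shifted path for almost every $(s_1,s_2)$. The local diffeomorphism then maps a set of positive Lebesgue measure into the graph of a measurable function. Such a graph is a null set, which is a contradiction.
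\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:LP}}

The argument is classical; see \cite{VG87,DLS04}. A solution on $[t_0,t_1]$ satisfies
\begin{equation}\label{green}
U(t)=e^{(t-t_0)\mathbb L}\Pi^-U(t_0)+e^{(t-t_1)\mathbb L}\Pi^+U(t_1)+\int_{t_0}^{t_1}\mathcal K(t-s)\mathcal G(s,U(s))\dd s .
\end{equation}
If $e^{-\gamma t}|U(t)|$ is bounded on a half-line, the same formula holds there without the term at the infinite endpoint. In the norm $\sup e^{-\gamma t}|U(t)|$, the integral term is $C\e$-Lipschitz in $U$. The contraction principle gives existence, uniqueness and the estimates in (a) and (b). Invariance follows from uniqueness.

For (c), take $\gamma'$ in the same spectral gap, with $\gamma'<\gamma$ in case (a) and $\gamma'>\gamma$ in case (b). The solutions depend on the data in a Lipschitz way for the weight $\gamma'$ as well. Let $U,U_1$ correspond to data $V,V_1$, and put
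\[
r(s)=\mathcal G(s,U_1)-\mathcal G(s,U)-D\mathcal G(s,U)(U_1-U).
\]
The function $e^{-\gamma(s-t_0)}\|r(s)\|/|V_1-V|$ is bounded by $Ce^{-|\gamma-\gamma'||s-t_0|}$, and tends to $0$ pointwise as $V_1\to V$. Its convolution with an integrable kernel therefore tends to $0$ uniformly. So $V\mapsto U$ is differentiable for the weight $\gamma$, and its derivative solves the linearized integral equation. The same argument, applied to $D\mathcal G(s,U_1)-D\mathcal G(s,U)$, shows that the derivative is continuous.

For (d), let $M=\sup_{t_0\le s\le t}e^{-\gamma s}|\Delta(s)|$. Applying \eqref{green} to $\Delta$ on $[t_0,t]$ gives
\[
M\le C(c+\e)M+Ce^{-\gamma t}|\Pi^+\Delta(t)|,\qquad e^{-\gamma t}|\Pi^-\Delta(t)|\le C(c+\e)M .
\]
For small $c$ and $\e$, the first inequality bounds $M$ by $2Ce^{-\gamma t}|\Pi^+\Delta(t)|$. The second then proves (d). \qed

\end{document}
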